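\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\pd#1{\partial_{#1}}
\def\R{\mathbf R}
\def\C{\mathbf C}
\def\K{\mathbf K}
\def\LL{\mathbf L}
\def\dd{\mathrm d}
\def\dm{\mathrm d_\mu}
\def\aff{\operatorname{aff}}
\def\codim{\operatorname{codim}}

\title{Holonomic modules and Pfaffian equations for normal probabilities of arbitrary convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a convex polyhedron in general position, Koyama gave a holonomic system for its
normal probability, with rank equal to the number of nonempty faces.
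We remove the assumption of general position.
When all coefficients of the defining inequalities vary, we determine the annihilator of
the probability near every point, and its rank.
For a polytope that is not simple, this rank exceeds the number of faces.
When the polyhedron varies in any family of constant combinatorial type and the mean is free,
the rank of the probability is exactly the number of nonempty faces.
We give the Pfaffian equation explicitly and compute its differential Galois group.
It follows that, in general position, the derivatives of the probability which form the
unknowns of Koyama's equation are algebraically independent.
\\\noindent
MSC classes: 16S32, 62H10, 12H05, 52B11
\end{abstract}

\section{Introduction}
Let $a$ be a real $d\times n$ matrix with columns $a_1,\dots,a_n$, and let $b\in\R^n$.
The functions $f_j(x)=a_j\cdot x+b_j$ define the convex polyhedron
\[
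P(a,b)=\{x\in\R^d: f_j(x)\geq0,\ 1\leq j\leq n\}.
\]
We study the differential equations of its normal probability
\begin{equation}\label{phi}
\varphi(a,b)=\int_{\R^d}\rho_d(x)\prod_{j=1}^nH(f_j(x))\,\dd x,
\qquad \rho_d(x)=(2\pi)^{-d/2}e^{-|x|^2/2},
\end{equation}
where $H$ is the Heaviside function.
Such equations are the input of the holonomic gradient method \cite{hgm}, and their rank is
the number of unknowns that the method has to carry.

For simplicial cones, differential recurrences go back to Schl\"afli \cite{schlafli} and
Plackett \cite{plackett}; see also Aomoto \cite{aomoto}.
Koyama and Takemura \cite{kt} obtained a holonomic system of rank $2^d$ for the orthant.
Koyama \cite{koyama} then treated polyhedra in general position.
He constructed a holonomic module $M$ having $\varphi$ as a solution, proved that its rank is the
number of nonempty faces, and gave a Pfaffian equation.
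In \cite{koyama2} he identified the unknowns of this equation with integrals over the faces,
under the same assumption.
General position excludes every polytope that is not simple, such as a square pyramid or an
octahedron, and it excludes a half-strip.
Kuriki, Miwa and Hayter \cite{kmh} handle degenerate inequalities in inclusion--exclusion
formulas by a perturbation.

A polyhedron which is not in general position can be deformed in two ways, and we settle both.
First, all entries of $(a,b)$ may vary freely.
Then $\varphi$ is a distribution which need not be smooth.
Theorem \ref{th:ann} gives its full annihilator on an arbitrary open set, together with the length
and the rank of the module it generates.
In general position this module turns out to be $M$, so that Koyama's system omits no equation.
At a polytope which is not simple, the rank is strictly larger than the number of faces.

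Second, the polyhedron may move while keeping its combinatorial type, and the mean and the
covariance may vary as well.
Theorem \ref{th:rank} gives a Pfaffian equation with one unknown for each nonempty face, for every
polyhedron with interior points and every such family.
It also shows that, when the mean is free, the probability satisfies no system of smaller rank.
Thus the formula ``rank $=$ number of nonempty faces'' holds without general position, and for the
function itself.
Theorem \ref{th:galois} goes on to compute the differential Galois group, again for every family.
A consequence is that in the setting of \cite{koyama} the unknowns satisfy no polynomial
relation, so that they cannot be reduced in number by algebraic elimination either.

Let us indicate what we take from earlier work.
The operators in Theorem \ref{th:ann} are those of \cite{koyama}, and the idea of transporting
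annihilators through a Gaussian integral by a map of Weyl algebras appears in \cite{kt}.
For a fixed polyhedron, Tveiten \cite{tveiten} gave a presentation of the module generated by the
indicator function, with one composition factor for each face.
Combined with \cite{kt}, this offers another route to the count in Theorem \ref{th:rank} when
only the mean and the covariance vary; it does not concern moving polyhedra.
Proposition \ref{prop:schlafli} is a direct extension of the formulas of Schl\"afli and Plackett,
proved by the familiar integration by parts on facets (see, e.g., \cite{gz}).
The argument with a shortest relation in Theorem \ref{th:galois} is the one used for iterated
integrals in \cite{ddms}.

Section \ref{sec:pre} fixes terminology.
Section \ref{sec:hol} treats free coefficients.
In Section \ref{sec:faces} we differentiate the integrals over the faces, and in
Section \ref{sec:rank} we obtain the Pfaffian equation and the rank.
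Section \ref{sec:galois} concerns algebraic relations.
A lemma of calculus is proved in the appendix.

\section{Holonomic rank and Pfaffian equations}\label{sec:pre}
Let $D$ be the Weyl algebra over $\C$ in variables $z_1,\dots,z_m$.
The rank of a holonomic left $D$-module $M$ is
$\dim_{\C(z)}\C(z)\otimes_{\C[z]}M$, and it is additive in exact sequences.
Holonomicity is preserved by extensions and by automorphisms of $D$.
If a left ideal is generated by one of $z_i,\pd{z_i}$ for each $i$, then the quotient of $D$ by it is
simple and holonomic. For these facts, see \cite{bjork,coutinho}.

The holonomic rank of a distribution $\psi$ is the rank of $D\psi\cong D/\mathrm{Ann}(\psi)$.
If $\psi$ is analytic on a connected open set, this is the dimension of the $\C(z)$-span of all
partial derivatives of $\psi$.
Replacing $\C(z)$ by another field of meromorphic functions which is closed under differentiation,
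we obtain the rank of $\psi$ over that field.
A Pfaffian equation over the field is a system $\dd g=\omega g$, where $\omega$ is a matrix of
$1$-forms with coefficients in the field and $\dd\omega=\omega\wedge\omega$.

We use the standard fact that exponentials of rational functions, pairwise distinct modulo
constants, are linearly independent over the rational functions.
We also need the following classical observation. Here $\dm$ is the differential in the
variables $\mu=(\mu_1,\dots,\mu_d)$ only.

\begin{lemma}\label{lem:liouville}
Let $k$ be a field of characteristic zero, and let $r\in k(\mu)$.
\begin{enumerate}
\item[(i)] If $p\in k[\mu]$ is nonconstant and $\dm r=r\,\dm p$, then $r=0$.
\item[(ii)] If $\ell\in k[\mu]$ has degree one, $\kappa\in k^\times$, $c\in k$, and
$\dm r-\kappa\ell r\,\dm\ell=c\,\dm\ell$, then $c=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose $i$ with $\pd{\mu_i}p\neq0$. If $r\neq0$, then $\pd{\mu_i}r/r$ has negative degree
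in $\mu_i$, so it cannot equal $\pd{\mu_i}p$.
For (ii), take $\ell$ as one of the variables, so that $r'-\kappa\ell r=c$.
A pole of $r$ would give a pole of higher order of $r'$. Hence $r$ is a polynomial in $\ell$.
If $r\neq0$, the left-hand side has positive degree. Thus $r=0$ and $c=0$.
\end{proof}

\section{Holonomic modules for free coefficients}\label{sec:hol}
In this section $D$ is the Weyl algebra in the variables $a_{ij},b_j$, and the bounded function
$\varphi$ is regarded as a distribution on $\R^{(d+1)n}$.
Put $[n]=\{1,\dots,n\}$, $\alpha_{jk}=a_j\cdot a_k$, and, for $J\subset[n]$,
\[
\alpha_J=(\alpha_{jk})_{j,k\in J},\qquad \pd b^J=\prod_{j\in J}\pd{b_j},\qquad
F_J(a,b)=\{x\in P(a,b):f_j(x)=0\ (j\in J)\}.
\]
Consider the operators
\[
A_{ij}=\pd{a_{ij}}-\sum_{k=1}^na_{ik}\pd{b_k}\pd{b_j},\qquad
L_j=b_j+\sum_{k=1}^n\alpha_{jk}\pd{b_k}.
\]
The commutator with $Q=\frac12\sum_{j,k}\alpha_{jk}\pd{b_j}\pd{b_k}$ is a locally nilpotent
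derivation of $D$. Its exponential $\tau$ is an automorphism of $D$, which fixes $a_{ij}$ and
$\pd{b_j}$ and satisfies $\tau(\pd{a_{ij}})=A_{ij}$ and $\tau(b_j)=L_j$.

A \emph{complex} is a possibly empty collection $\Delta$ of subsets of $[n]$ which is closed under
taking subsets. We associate with it the left ideals
\begin{align*}
I^0_\Delta&=\bigl(\pd{a_{ij}},\ b_j\pd{b_j},\ \pd b^J\ (J\notin\Delta)\bigr),\\
I_\Delta=\tau(I^0_\Delta)&=\bigl(A_{ij},\ L_j\pd{b_j},\ \pd b^J\ (J\notin\Delta)\bigr),
\end{align*}
where $1\leq i\leq d$ and $1\leq j\leq n$.
We omit the subscript when $\Delta$ contains all subsets.

\begin{lemma}\label{lem:transfer}
For a tempered distribution $\psi(a,b)$, define $\mathcal T\psi$ by multiplying its Fourier transform
in $b$ by $e^{-|at|^2/2}$, where $t\in\R^n$ is dual to $b$.
Then $\mathcal TB\psi=\tau(B)\mathcal T\psi$ for all $B\in D$. Moreover, $I\varphi=0$.
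\end{lemma}
\begin{proof}
All derivatives of $e^{-|at|^2/2}$ have polynomial growth, so $\mathcal T$ is well defined.
It commutes with $a_{ij}$ and $\pd{b_j}$.
Under the Fourier transform, $\pd{b_j}$ and $b_j$ become $\sqrt{-1}\,t_j$ and $\sqrt{-1}\,\pd{t_j}$.
The logarithmic derivatives of the multiplier with respect to $t_j$ and $a_{ij}$ are
$-\sum_k\alpha_{jk}t_k$ and $-\sum_ka_{ik}t_kt_j$.
The product rule therefore gives $\mathcal Tb_j=L_j\mathcal T$ and
$\mathcal T\pd{a_{ij}}=A_{ij}\mathcal T$.

Let $\chi=\prod_jH(b_j)$. Then $\varphi=\int\chi(b+a^\top x)\rho_d(x)\,\dd x=\mathcal T\chi$,
and $I^0\chi=0$.
\end{proof}

\begin{lemma}\label{lem:ideals}
Every left ideal containing $I$ equals $I_\Delta$ for a complex $\Delta$.
The module $D/I_\Delta$ has a composition series whose factors are the holonomic modules
\[
S_J=D\big/\bigl(A_{ij},\ L_j\ (j\in J),\ \pd{b_k}\ (k\notin J)\bigr),\qquad J\in\Delta.
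\]
The rank of $S_J$ is $1$ if $|J|\leq d$, and $0$ otherwise.
\end{lemma}
\begin{proof}
For the first two assertions we apply $\tau^{-1}$.
In one variable, the quotient of the Weyl algebra by the left ideal generated by $b\partial$ has the
basis $m_k=b^k$ $(k\geq0)$, $m_{-k}=\partial^k$ $(k\geq1)$, and $b\partial\,m_k=km_k$ for
$k\in\mathbf Z$.
The elements $bm_k$ and $\partial m_k$ are nonzero multiples of $m_{k+1}$ and $m_{k-1}$, respectively,
except that $bm_{-1}=0$.

Hence $D/I^0$ has a basis $a^\nu m_{k_1}\cdots m_{k_n}$ of joint eigenvectors of the operators
$a_{ij}\pd{a_{ij}}$ and $b_j\pd{b_j}$, with distinct systems of eigenvalues.
Every submodule is therefore spanned by basis vectors.
Call $\{j:k_j<0\}$ the support of a basis vector.
By the formulas above, a basis vector with support $J$ generates the span of all basis vectors whose
support contains $J$, which is also the submodule generated by $\pd b^J$.
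This proves the first assertion.
Now add the sets $J\in\Delta$ one at a time, in order of decreasing size.
The factor belonging to $J$ is nonzero, and its generator $\pd b^J$ is killed by $\pd{a_{ij}}$,
$b_j$ $(j\in J)$ and $\pd{b_k}$ $(k\notin J)$.
These operators define a simple holonomic module, which proves the second assertion.

If $|J|>d$, there are polynomials $c_j(a)$, not all zero, with $\sum_{j\in J}c_ja_j=0$. Then
\begin{equation}\label{torsion}
\sum_{j\in J}c_jL_j=\sum_{j\in J}c_jb_j
\end{equation}
is a nonzero polynomial which kills the generator of $S_J$, and the rank is $0$.
If $|J|\leq d$, then $\alpha_J$ is invertible over $\C(a)$.
The relations express each $\pd{b_j}$, and then each $\pd{a_{ij}}$, applied to the generator as a
rational multiple of the generator. So the rank is at most $1$.
By Lemma \ref{lem:transfer}, $\mathcal T\prod_{j\in J}\delta(b_j)$ is a solution of $S_J$.
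Where $\det\alpha_J\neq0$, it is the centered normal density in $(b_j)_{j\in J}$ with covariance
$\alpha_J$. This is a nonzero analytic function, so the rank is $1$.
\end{proof}

For an open set $\Omega\subset\R^{(d+1)n}$, define the complex
\[
\Delta(\Omega)=\{J\subset[n]:F_J(a,b)\neq\emptyset\text{ for some }(a,b)\in\Omega\}.
\]

\begin{lemma}\label{lem:support}
The distribution $\pd b^J\varphi$ is nonzero on $\Omega$ if and only if $J\in\Delta(\Omega)$.
For every sufficiently small neighborhood $\Omega$ of a point $(\tilde a,\tilde b)$, the complex
$\Delta(\Omega)$ consists of the sets $J$ for which the system
\begin{equation}\label{homog}
x_0\geq0,\qquad \tilde a_j\cdot x+\tilde b_jx_0\geq0\ \ (j\notin J),\qquad
\tilde a_j\cdot x+\tilde b_jx_0=0\ \ (j\in J)
\end{equation}
has a solution $(x_0,x)\neq0$.
\end{lemma}
\begin{proof}
For a test function $\psi$, the substitution $y=b+a^\top x$ gives
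\begin{equation}\label{measure}
\langle\pd b^J\varphi,\psi\rangle=\int\psi(a,y-a^\top x)\,\rho_d(x)\,\dd x\,\dd a
\prod_{k\notin J}\dd y_k,
\end{equation}
where $y_j=0$ for $j\in J$ and $y_k\geq0$ for $k\notin J$.
The points $(a,y-a^\top x)$ which occur are exactly those of
$\mathcal Z_J=\{(a,b):F_J(a,b)\neq\emptyset\}$.
Hence $\pd b^J\varphi$ is a positive measure whose support is the closure of $\mathcal Z_J$.
This proves the first assertion.

It remains to show that $(\tilde a,\tilde b)$ lies in this closure exactly when \eqref{homog} has a
nonzero solution.
Given a sequence in $\mathcal Z_J$ tending to $(\tilde a,\tilde b)$, choose a point $x$ in each
$F_J$. A limit point of the unit vectors $(1,x)/|(1,x)|$ solves \eqref{homog}.
Conversely, let $(x_0,x)\neq0$ be a solution. If $x_0>0$, then $x/x_0\in F_J(\tilde a,\tilde b)$.
If $x_0=0$, put $a_j=\tilde a_j-\varepsilon\tilde b_jx/|x|^2$ with $\varepsilon>0$.
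Then $x/\varepsilon\in F_J(a,\tilde b)$, and $a\to\tilde a$ as $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{th:ann}
Let $\Omega\subset\R^{(d+1)n}$ be any nonempty open set, and let $\Delta=\Delta(\Omega)$.
The annihilator of $\varphi|_\Omega$ in $D$ is $I_\Delta$.
The module $D/I_\Delta$ is holonomic of length $|\Delta|$, and
\[
\operatorname{rank}(D/I_\Delta)=\#\{J\in\Delta:|J|\leq d\}.
\]
The classes $g^J$ of $\pd b^J$, for $J\in\Delta$ with $|J|\leq d$, form a basis over $\C(a,b)$.
With $g^J=0$ for all other $J$, a Pfaffian equation is given by $A_{ij}g^J=0$ and
\begin{align*}
\pd{b_j}g^J&=g^{J\cup\{j\}}&&(j\notin J),\\
\pd{b_j}g^J&=-\sum_{k\in J}(\alpha_J^{-1})_{jk}
\Bigl(b_kg^J+\sum_{l\notin J}\alpha_{kl}\,g^{J\cup\{l\}}\Bigr)&&(j\in J).
\end{align*}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:transfer} the annihilator contains $I$.
By Lemma \ref{lem:ideals} it equals $I_{\Delta'}$ for a complex $\Delta'$, which consists of the $J$
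such that $\pd b^J\varphi|_\Omega\neq0$.
Lemma \ref{lem:support} gives $\Delta'=\Delta$, and Lemma \ref{lem:ideals} gives the holonomicity,
the length and the rank.

The operator $A_{ij}$ commutes with all $\pd{b_k}$, and $L_k$ commutes with $\pd{b_j}$ for $j\neq k$.
Hence $A_{ij}g^J=0$, and $L_kg^J=0$ for $k\in J$.
If $|J|>d$, then \eqref{torsion} shows that $g^J=0$ over $\C(a,b)$.
If $|J|\leq d$, solving the equations $L_kg^J=0$ for the $\pd{b_j}g^J$ $(j\in J)$ gives the last
formula. So the listed classes span, and their number is the rank.
\end{proof}

\begin{corollary}\label{cor:compare}
Let $P=P(\tilde a,\tilde b)$ be $d$-dimensional, with one inequality for each facet, and let $\Omega$
be a small neighborhood of $(\tilde a,\tilde b)$.
\begin{enumerate}
\item[(i)] If $P$ is in general position in the sense of \cite{koyama}, then the module $M$ of that
paper is isomorphic to $D\,\varphi|_\Omega$.
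\item[(ii)] If $P$ is bounded, then the rank of $\varphi|_\Omega$ is at least the number of nonempty
faces, with equality if and only if $P$ is simple.
If $P$ is bounded and not simple, then $\varphi$ is not of class $C^{d+1}$ on $\Omega$.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases $\Delta(\Omega)$ is $\mathcal F=\{J:F_J(\tilde a,\tilde b)\neq\emptyset\}$.
Indeed, in general position, \eqref{homog} has a nonzero solution only if $J\in\mathcal F$
\cite[Appendix]{koyama}; and if $P$ is bounded, it has no nonzero solution with $x_0=0$.

The module $M$ has generators $g^J$ $(J\in\mathcal F)$ and relations $A_{ij}g^J=0$,
$L_jg^J=0$ $(j\in J)$ and $\pd{b_j}g^J=g^{J\cup\{j\}}$ $(j\notin J)$, where $g^J=0$ for
$J\notin\mathcal F$. Eliminating $g^J=\pd b^Jg^\emptyset$ gives $M\cong D/I_{\mathcal F}$.
This proves (i).

Every nonempty face is $F_J$ for some $J$ with $|J|\leq d$: choose a basis among the normals of the
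facets containing it. If $P$ is simple, $J$ is unique.
If a vertex lies on more than $d$ facets, their nonzero normals contain two different bases, so $J$ is
not unique. In that case $\mathcal F$ also contains a set $J$ of size $d+1$.
The nonzero measure $\pd b^J\varphi|_\Omega$ is then supported on the hypersurface where the vectors
$(a_j,b_j)$, $j\in J$, are dependent. So it is not a continuous function.
\end{proof}

\begin{example}\label{ex:pyramid}
A square pyramid has $1+5+8+5=19$ nonempty faces.
Its complex consists of the $16$ sets of lateral facets and $9$ sets containing the base.
Only one of them has more than three elements.
Thus $\varphi$ generates a module of length $25$ and rank $24$.
\end{example}

\section{Integrals over the faces in a family}\label{sec:faces}
We now consider deformations which preserve the faces.
The \emph{type} of $(a,b)$ is the collection of the sets $\{j:f_j(x)=0\}$, for $x\in P(a,b)$.
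A \emph{family} is a real analytic map $s\mapsto(a(s),b(s),\Sigma(s))$ on a connected open set
$S\subset\R^m$, $m\geq0$, such that $\Sigma(s)$ is positive definite and the type of $(a(s),b(s))$ is
independent of $s$ and contains the empty set.
The last condition makes $P_s=P(a(s),b(s))$ $d$-dimensional, and every $d$-dimensional polyhedron has
such a description. We write
\[
\varphi(s,\mu)=\mathbf P(X\in P_s),\qquad X\sim N(\mu,\Sigma(s)),\quad\mu\in\R^d.
\]
We fix a field $\K\supset\C$ of quotients of analytic functions on $S$ which contains the entries of
$a,b,\Sigma$ and is closed under the $\pd{s_i}$.

\begin{example}\label{ex:families}
The main cases are the following.
\begin{enumerate}
\item[(a)] The polyhedron is fixed and arbitrary, $s=\Sigma$, and $\K=\C(\Sigma)$.
\item[(b)] $\Sigma$ is the identity, $s=(a,b)$ runs over a small ball around a point in general
position, and $\K=\C(a,b)$.
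The type is constant and equals the complex $\mathcal F$ above \cite[Appendix]{koyama}.
\item[(c)] $\Sigma$ is the identity, and $S$ is a chart in the smooth part of the semialgebraic set of
all $(a,b)$ of a given type, with some of the entries as coordinates.
The field $\K$ is generated by all the entries.
\end{enumerate}
\end{example}

The nonempty faces of $P_s$ correspond to the members of the type, with inclusions reversed.
We write $I(F)$ for the set of $j$ such that $f_j$ vanishes on the face $F$.
So the poset $\Pi$ of nonempty faces, including the top face $P$, does not depend on $s$.
Neither do the dimensions, as they are determined by lengths of chains.
Write $G\lessdot F$ if $G$ is a facet of $F$, and $R\ll F$ if $R$ is a face of codimension two in $F$.
In the latter case exactly two facets of $F$ contain $R$.
All minimal faces are affine subspaces of the same dimension. See \cite{ziegler} for these facts.

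We measure lengths and angles in the coordinates $\Sigma^{-1/2}(x-\mu)$, in which $X$ is standard
normal. Let $p_F$ be the point of $\aff F$ nearest to the origin, and put $q_F=|p_F|^2$.
For $G\lessdot F$, let $h_{FG}$ be the distance from $p_F$ to $\aff G$, counted positively if $p_F$ is on
the same side as $F$. Thus
\[
q_G=q_F+h_{FG}^2.
\]
For $R\ll F$, let $\theta_{FR}\in(0,\pi)$ be the interior dihedral angle of $F$ at $R$.
These quantities are analytic in $(s,\mu)$; see \eqref{explicit} below.
The function $h_{FG}$ is affine and nonconstant in $\mu$, and $\theta_{FR}$ does not depend on $\mu$.
Finally, let $w_F$ be the measure of $F$ under the standard normal distribution on $\aff F$ centered at
$p_F$, and put
\[
u_F=(2\pi)^{-\codim F/2}e^{-q_F/2}\,w_F=\int_F\rho_d\,\dd\sigma,
\]
where $\dd\sigma$ is the volume element. Then $u_P=w_P=\varphi$, and $w_F=1$ for a minimal face.

\begin{lemma}\label{lem:variation}
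In any dimension $d\geq1$, the function \eqref{phi} is of class $C^1$ on the open set where all $a_j$ are
nonzero and the hyperplanes $\{f_j=0\}$ are distinct. On this set,
\[
\dd\varphi=\sum_{j=1}^n\frac1{|a_j|}\int_{P(a,b)\cap\{f_j=0\}}
(x\cdot\dd a_j+\dd b_j)\,\rho_d(x)\,\dd\sigma(x).
\]
\end{lemma}
The proof is in the appendix.

\begin{proposition}\label{prop:schlafli}
In every family, the functions $w_F$ and $u_F$ are analytic on $S\times\R^d$, and
\begin{align}
\dd w_F&=\sum_{G\lessdot F}w_G\,\rho_1(h_{FG})\,\dd h_{FG}
+\frac1{2\pi}\sum_{R\ll F}w_R\,e^{-(q_R-q_F)/2}\,\dd\theta_{FR},\label{eq:w}\\
\dd u_F&=-\frac12u_F\,\dd q_F+\sum_{G\lessdot F}u_G\,\dd h_{FG}
+\sum_{R\ll F}u_R\,\dd\theta_{FR}.\label{eq:u}
\end{align}
\end{proposition}
\begin{proof}
We may assume that $F$ is not minimal. Let $k=\dim F$.
Locally in the parameters, choose orthonormal coordinates $y$ on $\aff F$ with origin $p_F$, depending
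analytically on $(s,\mu)$.
Then $F$ is defined by the inequalities $n_G\cdot y+h_{FG}\geq0$ for $G\lessdot F$, where the $n_G$ are
unit vectors. By Lemma \ref{lem:variation} in dimension $k$,
\[
\dd w_F=\sum_{G\lessdot F}\int_G(y\cdot\dd n_G+\dd h_{FG})\,\rho_k(y)\,\dd\sigma.
\]
On $G$ we write $y=-h_{FG}n_G+z$ with $z\perp n_G$, so that
$\rho_k(y)=\rho_1(h_{FG})\rho_{k-1}(z)$.
The terms with $\dd h_{FG}$ give the first sum in \eqref{eq:w}.

Since $n_G\cdot\dd n_G=0$, we have $y\cdot\dd n_G=z\cdot\dd n_G$.
As $z\rho_{k-1}$ is minus the gradient of $\rho_{k-1}$, the divergence theorem on $G$ gives
\[
\int_G(z\cdot\dd n_G)\,\rho_{k-1}(z)\,\dd\sigma
=\sum_{R\lessdot G}(n_{GR}\cdot\dd n_G)\,\rho_1(h_{GR})\,w_R,
\]
where $n_{GR}$ is the inner unit normal of $G$ at $R$.
The Gaussian decay justifies this also for unbounded $G$.
Let $G'$ be the other facet of $F$ containing $R$, and let $\theta=\theta_{FR}$. Then
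$n_G\cdot n_{G'}=-\cos\theta$ and $n_{GR}=(n_{G'}+n_G\cos\theta)/\sin\theta$. Hence
\[
n_{GR}\cdot\dd n_G+n_{G'R}\cdot\dd n_{G'}=\frac{\dd(n_G\cdot n_{G'})}{\sin\theta}=\dd\theta.
\]
For both $G$ and $G'$ the accompanying factor is
$\rho_1(h_{FG})\rho_1(h_{GR})=e^{-(q_R-q_F)/2}/2\pi$.
This proves \eqref{eq:w}, and \eqref{eq:u} is a restatement of it.
Analyticity follows from \eqref{eq:w} by induction on $\dim F$.
\end{proof}

\section{Pfaffian equation and holonomic rank in a family}\label{sec:rank}
The coefficients of \eqref{eq:u} have no singularity on $S\times\R^d$, but they involve square roots.
We first remove these. From now on put
\[
\alpha=a^\top\Sigma a,\qquad\beta=b+a^\top\mu.
\]
For each face $F$, choose $J=J(F)\subset I(F)$ such that $(a_j)_{j\in J}$ is a basis of the span of
$(a_j)_{j\in I(F)}$ at a given point of $S$.
Shrink $S$ to a ball on which all $\delta_F=\det\alpha_{J(F)}$ are positive. This does not affect ranks.
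Define the Schur complements
\[
\alpha^F_{jk}=\alpha_{jk}-\alpha_{jJ}\alpha_J^{-1}\alpha_{Jk},\qquad
\beta^F_j=\beta_j-\alpha_{jJ}\alpha_J^{-1}\beta_J.
\]
For $G\lessdot F$, choose $j\in I(G)\setminus I(F)$. For $R\ll F$, let $j,k$ be the indices chosen for
the two facets of $F$ containing $R$. Orthogonal projection onto $\aff F$ gives
\begin{equation}\label{explicit}
q_F=\beta_J^\top\alpha_J^{-1}\beta_J,\qquad
h_{FG}=\frac{\beta^F_j}{(\alpha^F_{jj})^{1/2}},\qquad
\cos\theta_{FR}=-\frac{\alpha^F_{jk}}{(\alpha^F_{jj}\alpha^F_{kk})^{1/2}}.
\end{equation}
Put
\[
c_{FG}=\Bigl(\frac{\delta_G}{\det\alpha_{J\cup\{j\}}}\Bigr)^{1/2},\qquad
c_{FR}=\Bigl(\frac{\delta_R}{\det\alpha_{J\cup\{j,k\}}}\Bigr)^{1/2},\qquad
g_F=\frac{u_F}{\delta_F^{1/2}}.
\]
The sets $J(G)$ and $J\cup\{j\}$ index two bases of the same space, and $c_{FG}$ is the absolute value of
the determinant of the change of basis.
That determinant lies in $\K$ and has constant sign, so $c_{FG}\in\K^\times$.
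Likewise $c_{FR}\in\K^\times$.

\begin{lemma}\label{lem:rational}
The functions $g_F$ satisfy the following equations, whose coefficients lie in $\K[\mu]$:
\begin{equation}\label{eq:g}
\begin{split}
\dd g_F={}&-\frac12\Bigl(\dd q_F+\frac{\dd\delta_F}{\delta_F}\Bigr)g_F
+\sum_{G\lessdot F}c_{FG}\Bigl(\dd\beta^F_j-\frac{\beta^F_j}2\,
\frac{\dd\alpha^F_{jj}}{\alpha^F_{jj}}\Bigr)g_G\\
&+\sum_{R\ll F}c_{FR}\Bigl(\dd\alpha^F_{jk}-\frac{\alpha^F_{jk}}2
\Bigl(\frac{\dd\alpha^F_{jj}}{\alpha^F_{jj}}+\frac{\dd\alpha^F_{kk}}{\alpha^F_{kk}}\Bigr)\Bigr)g_R.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The determinant formula for Schur complements gives
\[
(\delta_G/\delta_F)^{1/2}=c_{FG}(\alpha^F_{jj})^{1/2},\qquad
(\delta_R/\delta_F)^{1/2}=c_{FR}(\alpha^F_{jj}\alpha^F_{kk})^{1/2}\sin\theta_{FR}.
\]
Substitute these and \eqref{explicit} into \eqref{eq:u}.
\end{proof}

The lower bound for the rank uses only the derivatives in $\mu$.
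Put $\ell_{FG}=c_{FG}\beta^F_j\in\K[\mu]$. It has degree one, and
$q_G-q_F=\kappa_{FG}\ell_{FG}^2$ with $\kappa_{FG}\in\K^\times$.
Note also that $q_F-q_{F'}$ is nonconstant in $\mu$ for $F\neq F'$.
Indeed, as functions of $\mu$ both have minimum zero, and their zero sets $\aff F$ and $\aff F'$ differ.

Let $W$ be the $\K(\mu)$-vector space with basis $v_F$ $(F\in\Pi)$, and let $W^*$ be its dual, with dual
basis $v_F^*$. For $y=\sum y_Fv_F$ and $\lambda=\sum\lambda_Fv_F^*$, define
\begin{align*}
(\nabla y)_G&=\dm y_G-\tfrac12y_G\,\dm q_G+\sum_{F:\,G\lessdot F}y_F\,\dm\ell_{FG},\\
(\nabla\lambda)_F&=\dm\lambda_F+\tfrac12\lambda_F\,\dm q_F-\sum_{G:\,G\lessdot F}\lambda_G\,\dm\ell_{FG}.
\end{align*}
Write $\nabla_i$ for the coefficient of $\dd\mu_i$. Then
$\pd{\mu_i}\langle\lambda,y\rangle=\langle\nabla_i\lambda,y\rangle+\langle\lambda,\nabla_iy\rangle$.
By \eqref{eq:g}, the linear map $v_F\mapsto g_F$ transforms $\nabla_i$ into $\pd{\mu_i}$.
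Call a subspace \emph{stable} if it is preserved by all $\nabla_i$.

\begin{lemma}\label{lem:stable}
A nonzero stable subspace of $W$ contains $v_F$ for some minimal face $F$.
A nonzero stable subspace of $W^*$ contains $v_P^*$.
\end{lemma}
\begin{proof}
Among the nonzero elements $y$ of the first subspace, choose one for which
$k=\max\{\dim F:y_F\neq0\}$ is least, and then the number of $k$-dimensional faces with $y_F\neq0$ is least.
Scale it so that $y_{F_0}=1$ for one such face.
The element $\nabla_iy+\frac12(\pd{\mu_i}q_{F_0})y$ lies in the subspace.
It has no new component of dimension at least $k$, and its $F_0$-component is zero. Hence it vanishes for
every $i$.

For another $k$-dimensional face $F$, this says $\dm y_F=\frac12y_F\,\dm(q_F-q_{F_0})$.
So $y_F=0$ by Lemma \ref{lem:liouville}(i).
If $F_0$ had a facet $G$, the $G$-component would now read
\[
\dm y_G-\kappa_{F_0G}\,\ell_{F_0G}\,y_G\,\dm\ell_{F_0G}=-\dm\ell_{F_0G},
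\]
contrary to Lemma \ref{lem:liouville}(ii).
Thus $F_0$ is minimal. There are no faces of smaller dimension, so $y=v_{F_0}$.

In the second subspace, choose $\lambda\neq0$ with $k=\min\{\dim F:\lambda_F\neq0\}$ greatest, and then with
the fewest nonzero components of dimension $k$. Scale one of these, $\lambda_{G_0}$, to $1$.
As before, $\nabla\lambda-\frac12\lambda\,\dm q_{G_0}=0$, and the other components of dimension $k$ vanish.
If $G_0\lessdot F$ for some $F$, then the $F$-component reads
\[
\dm\lambda_F-\kappa_{FG_0}\,\ell_{FG_0}\,\lambda_F\,\dm\ell_{FG_0}=\dm\ell_{FG_0},
\]
which is impossible. Hence $G_0=P$ and $\lambda=v_P^*$.
\end{proof}

\begin{theorem}\label{th:rank}
For every family, the rank of $\varphi(s,\mu)$ over $\K(\mu)$ equals the number $|\Pi|$ of nonempty faces.
The functions $g_F$ $(F\in\Pi)$ form a basis of the $\K(\mu)$-span of the derivatives of $\varphi$, and the
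derivatives in $\mu$ alone already span this space.
The system \eqref{eq:g} is a Pfaffian equation for $\varphi=g_P$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:rational}, all derivatives of $\varphi$ lie in the span of the $g_F$.
The kernel of $v_F\mapsto g_F$ is stable, and it contains no $v_F$ because $g_F>0$.
By Lemma \ref{lem:stable} it is zero, so the $g_F$ are linearly independent.

Let $W'$ be the smallest stable subspace containing $v_P$.
Its image is the span of the derivatives of $\varphi$ in $\mu$.
The orthogonal of $W'$ in $W^*$ is stable and does not contain $v_P^*$.
By Lemma \ref{lem:stable} it is zero, so $W'=W$.

Finally, write \eqref{eq:g} as $\dd g=\omega g$. Then $(\dd\omega-\omega\wedge\omega)g=0$, and linear
independence gives $\dd\omega=\omega\wedge\omega$.
\end{proof}

\begin{remark}
In Example \ref{ex:families}(a), the theorem says that $(\mu,\Sigma)\mapsto\mathbf P(X\in P)$ has holonomic
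rank $|\Pi|$ for every $d$-dimensional convex polyhedron $P$.
In (b) and (c), $\varphi(s,\mu)$ is the pull-back of $\varphi(s,0)$ under the rational submersion
$(a,b,\mu)\mapsto(a,b+a^\top\mu)$, so $\varphi(s,0)$ also has rank $|\Pi|$.
Thus (b) recovers the rank in \cite{koyama}, and (c) extends it to every combinatorial type.
For square pyramids the rank in (c) is $19$, to be compared with $24$ in Example \ref{ex:pyramid}.

If the mean is fixed in a general family, $|\Pi|$ is only an upper bound.
For cones with $b=\mu=0$, all $q_F$ and $h_{FG}$ vanish.
Then \eqref{eq:u} is Schl\"afli's formula, and only faces of even codimension are needed for $\varphi$.
\end{remark}

\section{Differential Galois group and algebraic independence}\label{sec:galois}
The entries of a fundamental matrix of \eqref{eq:g} generate its Picard--Vessiot field over $\K(\mu)$.
The differential Galois group is the group of differential automorphisms of this extension.
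It is a linear algebraic group, and its dimension is the transcendence degree.
For this and the Galois correspondence, see \cite[Chapter 1 and Appendix D]{vdps}.

Let $\LL$ be the field generated over $\K(\mu)$ by the functions $\eta_F=\delta_F^{-1/2}e^{-q_F/2}$.
Its Galois group $T$ over $\K(\mu)$ is the diagonal group of all $(t_F)_{F\in\Pi}$ such that
$\prod t_F^{m_F}=1$ whenever $\prod\eta_F^{m_F}\in\K(\mu)$, $m_F\in\mathbf Z$.

Call two pairs $G\lessdot F$ and $G'\lessdot F'$ equivalent if $h_{FG}=\pm h_{F'G'}$ identically on
$S\times\R^d$. Choose one function $h$ from each class. With the matrix units $e_{FG}$ indexed by $\Pi$, put
\[
Z_h=\sum_{h_{FG}=h}e_{FG}-\sum_{h_{FG}=-h}e_{FG}.
\]
Let $\mathfrak u$ be the complex Lie algebra generated by these nilpotent matrices.
Then $U=\exp\mathfrak u$ is a connected unipotent algebraic group.
Equation \eqref{eq:w} takes the form $\dd w=(\omega_1+\omega_2)w$, where
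\[
\omega_1=\sum_h\rho_1(h)\,\dd h\,Z_h,\qquad
\omega_2=\frac1{2\pi}\sum_{R\ll F}e^{-(q_R-q_F)/2}\,\dd\theta_{FR}\,e_{FR}.
\]
It differs from \eqref{eq:g} by a diagonal change of unknowns, so it is integrable.

\begin{lemma}\label{lem:V}
The equation $\dd V=(\omega_1+\omega_2)V$ has an analytic solution $V:S\times\R^d\to U$.
\end{lemma}
\begin{proof}
Since $S\times\R^d$ is simply connected, it suffices to show that $\omega_2$ takes values in $\mathfrak u$.
The entries $(F,R)$ with $R\ll F$ of the integrability condition give $\dd\omega_2=\omega_1\wedge\omega_1$.
The right-hand side is a combination of commutators of the $Z_h$, so it takes values in $\mathfrak u$.
The form $\omega_2$ involves no $\dd\mu_i$.
It follows that the class of $\omega_2(\pd{s_k})$ modulo $\mathfrak u$ is independent of $\mu$.
For fixed $s$, each $q_R-q_F$ is a nonnegative nonconstant quadratic polynomial in $\mu$.
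Hence $\omega_2(\pd{s_k})$ tends to zero along a generic ray in $\mu$, and its class is zero.
\end{proof}

\begin{lemma}\label{lem:exact}
Fix $s$ at which the chosen functions $h$ remain distinct up to sign, and let
$\LL_s=\C(\mu)(e^{-q_F/2}:F\in\Pi)$.
If $\sum_hc_h\,\rho_1(h)\,\dm h=\dm y$ with $c_h\in\C$ and $y\in\LL_s$, then all $c_h$ are zero.
\end{lemma}
\begin{proof}
The polynomials $q_F/2$ generate a free abelian group modulo constants.
Let $\lambda_1,\dots,\lambda_p$ represent a basis, and put $t_i=e^{-\lambda_i}$.
The $t_i$ are algebraically independent over $\C(\mu)$ and generate $\LL_s$.
We can therefore embed $\LL_s$ in the field of iterated Laurent series $\C(\mu)((t_1))\cdots((t_p))$, on which
$\dm$ acts term by term and preserves the exponents.

Each $\rho_1(h)$ is a nonzero constant times a monomial in the $t_i$.
These monomials are distinct, since $h^2-h'^2=(h-h')(h+h')$ is constant only if $h=\pm h'$.
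Write the term of $y$ belonging to $h$ as $r\rho_1(h)$, with $r\in\C(\mu)$.
Comparing terms gives $\dm r-hr\,\dm h=c_h\,\dm h$. So $c_h=0$ by Lemma \ref{lem:liouville}(ii).
\end{proof}

\begin{theorem}\label{th:galois}
For every family, the differential Galois group $\mathcal G$ of \eqref{eq:g} over $\K(\mu)$ fits into an
exact sequence
\[
1\longrightarrow U\longrightarrow\mathcal G\longrightarrow T\longrightarrow1.
\]
The only polynomial relations over $\LL$ among the entries of $V$ are those which hold identically on $U$.
\end{theorem}
\begin{proof}
We begin with the second assertion.
Conjugation by the diagonal matrix $(t^{\dim F})_F$ multiplies each $Z_h$ by $t$, so it preserves $U$.
Thus the coordinate ring $\C[U]$ is graded, with the entry $(F,E)$ of weight $\dim F-\dim E$.
The weights are nonnegative, and the part of weight zero is $\C$.
The right-invariant vector field defined by $Z_h$ lowers weights by one.
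Fix a homogeneous basis of $\C[U]$.

Suppose that a nonzero element of $\LL\otimes\C[U]$ vanishes at $V$.
Clear denominators, and fix $s$ such that some coefficient is not identically zero in $\mu$ and
Lemma \ref{lem:exact} applies. Both conditions hold on a dense open subset of $S$.
We obtain a nonzero $\Psi\in\LL_s\otimes\C[U]$ with $\Psi(V(s,\mu))=0$.
Choose such a relation with the least top weight $k$, and then with the fewest terms of weight $k$.
Scale one of their coefficients to $1$. Clearly $k\geq1$.

Since $\dm V=\sum_h\rho_1(h)\,\dm h\,Z_hV$, every $\dd\mu_i$-component of
\begin{equation}\label{derived}
\dm\Psi+\sum_h\rho_1(h)\,\dm h\;Z_h\Psi
\end{equation}
is again a relation, where $\dm\Psi$ is obtained by differentiating the coefficients.
It has weight at most $k$, and fewer terms of weight $k$. Hence \eqref{derived} is zero.
Let $\Psi_i$ be the part of $\Psi$ of weight $i$.
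In weight $k$ we find that $\Psi_k$ has constant coefficients. In weight $k-1$ we find
\[
\sum_h\rho_1(h)\,\dm h\;Z_h\Psi_k=-\dm\Psi_{k-1}.
\]
Apply Lemma \ref{lem:exact} to the coefficient of each basis element.
This gives $Z_h\Psi_k=0$ for all $h$.
So $\Psi_k$ is killed by $\mathfrak u$, and is therefore constant on $U$.
This contradicts $k\geq1$, and proves the second assertion.

Multiplying row $F$ of $V$ by $(2\pi)^{-\codim F/2}\eta_F$ gives a fundamental matrix of \eqref{eq:g}.
Its diagonal entries are constant multiples of the $\eta_F$, so the Picard--Vessiot field is $\LL(V)$.
Restriction to $\LL$ maps $\mathcal G$ onto $T$.
An element $\gamma$ of the kernel acts by $V\mapsto VC$, where $C=V^{-1}\gamma(V)$ is a constant matrix in $U$.
The kernel is thus a closed subgroup of $U$.
Its dimension is the transcendence degree of $\LL(V)$ over $\LL$, which is $\dim U$ by the second assertion.
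As $U$ is connected, the kernel is $U$.
\end{proof}

\begin{corollary}\label{cor:indep}
In the three cases of Example \ref{ex:families}, $\mathfrak u$ is spanned by all $e_{FE}$ with $E\subsetneq F$,
and the functions $g_F$, for $F$ not minimal, are algebraically independent over $\LL$.
In particular, near a polyhedron in general position with $n\geq1$ facets, all the functions
$\pd b^J\varphi(a,b)$, $J\in\mathcal F$, are algebraically independent over $\C(a,b)$.
\end{corollary}
\begin{proof}
We first show that distinct pairs are inequivalent.
Consider case (a), and let $N_F$ be the space of affine functions vanishing on $F$.
The matrix $\Sigma$ defines an inner product on $N_G$ through the linear parts.
By \eqref{explicit}, the function $\mu\mapsto h_{FG}$ spans the orthogonal complement of $N_F$ in $N_G$.
As $\Sigma$ varies, this complement runs through all lines of $N_G$ outside $N_F$.
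So $h_{FG}=\pm h_{F'G'}$ implies $N_G\setminus N_F=N_{G'}\setminus N_{F'}$.
Taking spans gives $G=G'$, and then $F=F'$.
Cases (b) and (c) reduce to (a): the data $(a,b,\Sigma,\mu)$ and
$(\Sigma^{1/2}a,b,\mathrm{Id},\Sigma^{-1/2}\mu)$ have the same $\alpha$ and $\beta$, and the latter stay in the
family for $\Sigma$ near the identity.

Thus $\mathfrak u$ contains $e_{FG}$ whenever $G\lessdot F$.
Since $[e_{FG},e_{GE}]=e_{FE}$ for $E\subsetneq G\subsetneq F$, it is as stated.
By Theorem \ref{th:galois}, the entries $V_{FE}$ with $E\subsetneq F$ are algebraically independent over $\LL$.
We have $w=Vc$ for a constant vector $c$, and $c_E=w_E=1$ for minimal $E$.
If $F$ is not minimal, then $w_F=c_F+\sum_{E\subsetneq F}c_EV_{FE}$ is a nonconstant affine function of row $F$
alone. Hence these $w_F$ are algebraically independent over $\LL$, and so are the corresponding $g_F$.

Now consider case (b). For a minimal face $E$, the function $g_E$ is a constant multiple of $\eta_E\in\LL$.
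We claim that these functions are algebraically independent over $\C(a,b,\mu)$.
By the fact on exponentials in Section \ref{sec:pre}, it suffices that the $q_E$ be linearly independent modulo
constants.
If $P$ contains a line, then \eqref{homog} has a nonzero solution for $J=[n]$, so $[n]\in\mathcal F$.
There is then a single minimal face, and its $q_E$ is nonconstant.
Otherwise the minimal faces are vertices. Then $q_E$ has a pole along the irreducible hypersurface
$\det(a_j)_{j\in J(E)}=0$, along which the other $q_{E'}$ are generically regular. This proves the claim.

So all $g_F$ are algebraically independent over $\C(a,b,\mu)$.
By \eqref{eq:g}, $g_{F_J}=\pd b^J\varphi$ for $J\in\mathcal F$.
A relation among these functions at $\mu=0$ would give one for all $\mu$ after replacing $b$ by $b+a^\top\mu$.
Hence there is none.
\end{proof}

\begin{example}
Let $P=[0,1]^d$. If $\Sigma$ is fixed to be the identity, the functions $h$ are $\mu_i$ and $1-\mu_i$, and $U$ is
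abelian of dimension $2d$. This reflects the factorization of $\varphi$ into univariate probabilities.
If $\Sigma$ is free, then $\dim U=5^d-3^d$, the number of pairs of faces $E\subsetneq F$.
The rank is $3^d$ in both cases.
\end{example}

\appendix
\section{Proof of Lemma \ref{lem:variation}}
We work near a point of the given open set. Fix $j$, and assume after renumbering the coordinates that
$a_{1j}\neq0$. On the hyperplane $\{f_j=0\}$ we use the coordinates $x'=(x_2,\dots,x_d)$.
In \eqref{measure} with $J=\{j\}$, replace the integration variable $x_1$ by $b_j=-a_j\cdot x$.
This shows that the distribution $\pd{b_j}\varphi$ is the function
\[
\frac1{|a_{1j}|}\int_{\R^{d-1}}\Bigl(\rho_d\prod_{l\neq j}H(f_l)\Bigr)\Big|_{f_j=0}\dd x'
=\frac1{|a_j|}\int_{P(a,b)\cap\{f_j=0\}}\rho_d\,\dd\sigma.
\]
For fixed $x$, the operators $\pd{a_{ij}}$ and $x_i\pd{b_j}$ agree on $\prod_lH(f_l)$.
So the distribution $\pd{a_{ij}}\varphi$ is given by the same integral with an extra factor $x_i$.

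Because the hyperplanes are distinct, no $f_l$ with $l\neq j$ vanishes identically on $\{f_j=0\}$.
Hence, at each parameter point, these integrands are continuous in $(a,b)$ for almost every $x'$.
Locally in $(a,b)$ they are bounded by a constant times $(1+|x'|)e^{-|x'|^2/2}$.
By dominated convergence the integrals are continuous in $(a,b)$, and so is $\varphi$.
A continuous function whose first distributional derivatives are continuous is of class $C^1$.
This proves the lemma. \qed

\begin{thebibliography}{99}
\bibitem{aomoto} K. Aomoto, Analytic structure of Schl\"afli function, \emph{Nagoya Math. J.} 68 (1977), 1--16.
\bibitem{bjork} J.-E. Bj\"ork, \emph{Rings of Differential Operators}, North-Holland, 1979.
\bibitem{coutinho} S. C. Coutinho, \emph{A Primer of Algebraic $D$-Modules}, Cambridge University Press, 1995.
\bibitem{ddms} M. Deneufch\^atel, G. H. E. Duchamp, V. Hoang Ngoc Minh and A. I. Solomon,
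Independence of hyperlogarithms over function fields via algebraic combinatorics,
in \emph{Algebraic Informatics}, Lecture Notes in Comput. Sci. 6742, Springer, 2011, 127--139.
\bibitem{gz} Z. Gao and W. Zhang, Cubic-root Gaussian approximation under unrestricted covariance, arXiv:2608.30221.
\bibitem{koyama} T. Koyama, Holonomic modules associated with multivariate normal probabilities of polyhedra,
\emph{Funkcial. Ekvac.} 59 (2016), 217--242; arXiv:1311.6905.
\bibitem{koyama2} T. Koyama, Holonomic gradient method for the probability content of a simplex region with a
multivariate normal distribution, arXiv:1512.06564.
\bibitem{kt} T. Koyama and A. Takemura, Calculation of orthant probabilities by the holonomic gradient method,
\emph{Jpn. J. Ind. Appl. Math.} 32 (2015), 187--204; arXiv:1211.6822.
\bibitem{kmh} S. Kuriki, T. Miwa and A. J. Hayter, Abstract tubes associated with perturbed polyhedra with
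applications to multidimensional normal probability computations, arXiv:1110.2824.
\bibitem{hgm} H. Nakayama, K. Nishiyama, M. Noro, K. Ohara, T. Sei, N. Takayama and A. Takemura,
Holonomic gradient descent and its application to the Fisher--Bingham integral,
\emph{Adv. in Appl. Math.} 47 (2011), 639--658.
\bibitem{plackett} R. L. Plackett, A reduction formula for normal multivariate integrals,
\emph{Biometrika} 41 (1954), 351--360.
\bibitem{vdps} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{schlafli} L. Schl\"afli, Theorie der vielfachen Kontinuit\"at, in \emph{Gesammelte Mathematische
Abhandlungen}, Band I, Birkh\"auser, 1950.
\bibitem{tveiten} K. Tveiten, B-splines, polytopes and their characteristic $D$-modules, arXiv:1306.6864.
\bibitem{ziegler} G. M. Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.
\end{thebibliography}

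\end{document}
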